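\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{setting}[theorem]{Setting}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

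\title[A sharp criterion for comparison]{Hamilton--Jacobi equations with degenerate boundaries: a sharp criterion for comparison, and large deviations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hamiltonians of chemical kinetics, population dynamics and population genetics degenerate on the boundary of a polyhedron. We determine, in every dimension, exactly when their Hamilton--Jacobi equations satisfy the comparison principle. For convex Hamiltonians with a one-sided continuity estimate, comparison holds if and only if no curve of finite action reaches infinity or leaves an invariant face. The first condition is equivalent to the existence of a Lyapunov function. Under this condition alone there is a unique continuous solution, and we identify the largest subsolution and the smallest supersolution.

For reaction networks the second condition is the absence of autocatalysis, and for Wright--Fisher diffusions it is the irreducibility of mutation. We also prove sample path large deviation bounds when comparison fails. For every mass-action network and every initial state we obtain matching local bounds, with a rate function that records which species can be produced from the molecules present at time zero.

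\smallskip
\noindent\textbf{Keywords}\emph{: Hamilton--Jacobi equations, comparison principle, Lyapunov function, degenerate boundary, reaction networks, large deviations}
\end{abstract}

\maketitle

\section{Introduction}

Let $E\subseteq\R^d$ be a convex polyhedron, such as an orthant or a simplex, and let $\cH:E\times\R^d\to\R$ be convex in its second variable. For $h\in C_b(E)$, $\lambda>0$ and $\kappa\ge0$, we study uniqueness for the stationary equation
\begin{equation}\label{eq:stat}
u(x)-\lambda\cH(x,\nabla u(x))=h(x)
\end{equation}
and for the Cauchy problem
\begin{equation}\label{eq:evol}
\partial_tu+\kappa u-\cH(x,\nabla u)=0\quad\text{for }t>0,\qquad u(\cdot,0)=h.
\end{equation}
Both equations are imposed on all of $E$, including its boundary.

Della Corte and Kraaij \cite{DCK24} use a Lyapunov function to show that value functions provide sub- and supersolutions of such equations. In the approach of Feng and Kurtz \cite{FK06} to large deviations, the decisive remaining step is the \emph{comparison principle}: every upper semi-continuous subsolution should lie below every lower semi-continuous supersolution. Two basic Hamiltonians in that theory are
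\begin{equation}\label{eq:models}
\sum_r k_r\,x^{\alpha_r}\big(e^{\ip p{\zeta_r}}-1\big)
\qquad\text{and}\qquad
\ip{b(x)}p+\frac12\sum_{i<j}x_ix_j(p_i-p_j)^2,
\end{equation}
which describe a reaction network and a Wright--Fisher diffusion. Their coefficients vanish on the boundary, so the classical theory does not apply. Comparison is in fact true for some of them and false for others. On $[0,\infty)$ it holds for $x(e^{-p}-1)$ and fails for $x(e^p-1)$.

We decide the question for a class that contains all of these models. Let $\cL$ be the Legendre transform of $\cH$. Call a face of $E$ \emph{invariant} if, at its points, all velocities of finite cost are tangent to it. We make two assumptions.
\begin{enumerate}[(a)]
\item \,[Assumption \ref{ass:E}] The polyhedron $E$ itself is invariant.
\item \,[Assumption \ref{ass:S}] The Hamiltonian satisfies a continuity estimate, which bounds $\cH(x,p)$ by $\cH(y,p)$ only if $y$ is not substantially closer than $x$ to any facet.
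\end{enumerate}
Our main result, Theorem \ref{thm:main}, is the following.
\begin{quote}
\emph{The comparison principle holds if and only if no curve of finite action reaches infinity in finite time or leaves an invariant face.}
\end{quote}
The condition at infinity is equivalent to the existence of a Lyapunov function, so Lyapunov control is necessary for comparison. Given a Lyapunov function, Theorem \ref{thm:extremal} shows that there is always exactly one continuous solution and describes the extent to which comparison can fail. Theorem \ref{thm:ldp} gives the corresponding large deviation bounds.

\textbf{Main ideas.}
\begin{enumerate}[(a)]
\item We double variables with a logarithmic barrier. It forces the point of the supersolution to have the form $y=(1-\eta)x+\eta w$ with $w$ in the interior. The parameter $\eta$ is optimized too, and its first-order condition takes the place of the usual estimate $|x-y||p|\to0$.
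\item A supersolution restricts to a supersolution on each invariant face, and it cannot jump downwards on any other face. Its value at any point is therefore a limit of its values in the relative interior of an invariant face.
\item Every curve of finite action carries a subsolution. Such subsolutions give the necessity of our conditions. They also give large deviation lower bounds without any approximation of curves.
\end{enumerate}

We make the criterion explicit in two settings.

\textit{Application 1: reaction networks.} Comparison holds if and only if there is a Lyapunov function and the network is not autocatalytic (Theorem \ref{thm:crn}). Autocatalysis is decided by finitely many linear programs. For an arbitrary network, Theorem \ref{thm:crnldp} gives matching local large deviation bounds from every initial state, and a full large deviation principle if there is a Lyapunov function.

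\textit{Application 2: degenerate diffusions.} The condition on faces says that the normal variance vanishes to second order on each face to which the drift is tangent (Theorem \ref{thm:diff}).

\textbf{Discussion and earlier work.}
Continuity estimates of the kind we use go back to \cite{CL83,CIL92}. Their combination with convexity and Lyapunov functions is developed in \cite{FK06,KS21,DCK23}. A non-Lipschitz diffusion in one dimension is treated in \cite{DFL11}. Kraaij \cite{Kr21} proves comparison for mean-field jump processes by means of a one-sided penalization. The closest work is that of Kraaij and Mah\'e \cite{KM20}, who prove comparison for a large class of one-dimensional population models and obtain partial results in higher dimensions. For reaction networks, \cite{GL23} imposes structural conditions, \cite{GS24} works at positive distance from the boundary, and \cite{GH25} treats a problem that reduces to an interval. All of these conditions are sufficient ones, and we know of no earlier characterization in higher dimensions.

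The idea of pushing one variable into the interior is due to Soner \cite{So86}, who needs one of the two solutions to be continuous. Patterson and Renger \cite{PR19} use the monotonicity of reaction rates under inward shifts to approximate paths. Our construction of a Lyapunov function is a converse theorem in the spirit of \cite{AS99}.

Large deviations with vanishing rates have been proved when some jumps drive the process off the boundary \cite{SW05,DRW16,ADE18}, when the initial state is sufficiently random \cite{PR19}, or when it permits an escape from the boundary \cite{PS17,AAPR22}. For Wright--Fisher diffusions see \cite{DF98}. It is pointed out in \cite{AAPR22} that a single initial molecule can change the rate function. Theorem \ref{thm:crnldp} needs none of these hypotheses and determines that dependence completely.

Our Hamiltonians are continuous up to the boundary. Reflection, Filippov fields \cite{DCK24} and the discontinuous harvesting terms of \cite{KM20} are therefore not covered.

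\textbf{Organization of the paper.}
Section \ref{sec:setting} fixes the notation and Section \ref{sec:results} states the main theorems. The applications follow in Sections \ref{sec:crn} and \ref{sec:diff}. Sections \ref{sec:curves}--\ref{sec:boundary} contain the technical work, and Sections \ref{sec:proofs} and \ref{sec:ldp} complete the proofs. Appendix \ref{app} verifies the continuity estimate for the models.

\section{General setting and main definitions}\label{sec:setting}

\subsection{Polyhedra}
Let
\[
E=\{x\in\R^d:\ \ell_i(x)\ge0,\ 1\le i\le N\}
\]
have non-empty interior. The $\ell_i$ are affine with gradients $\nu_i$, and none of them is redundant. The case $N=0$ is allowed. Faces are non-empty, and $E$ counts as a face. For a face $F$ put
\[
I(F)=\{i:\ell_i=0\text{ on }F\},\qquad \ell_F=\sum_{i\in I(F)}\ell_i,\qquad \nu_F=\nabla\ell_F .
\]
The relative interior of $F$ is $F^\circ=\{x\in F:\ell_i(x)>0\text{ for }i\notin I(F)\}$. The tangent cone $T_F(x)$ consists of the $\xi$ with $x+t\xi\in F$ for small $t>0$. By Hoffman's bound \cite{Ho52},
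\begin{equation}\label{eq:hoffman}
\dist(x,F)\le C\ell_F(x),\qquad x\in E .
\end{equation}
Since the faces are closed and finite in number,
\begin{equation}\label{eq:near}
\text{if $y$ is close enough to $x$, then every face containing $y$ contains $x$.}
\end{equation}

\subsection{Action and invariant faces}
Throughout, $\cH$ is continuous, convex in $p$, and satisfies $\cH(x,0)=0$. Put
\[
\cL(x,\xi)=\sup_p\{\ip p\xi-\cH(x,p)\}\in[0,\infty].
\]
A \emph{curve} is a locally absolutely continuous map $\gamma$ from an interval to $E$. Its \emph{action} is $\int\cL(\gamma,\dot\gamma)\,dt$. For $f\in C^1$, Young's inequality gives
\begin{equation}\label{eq:young}
f(\gamma(t))-f(\gamma(0))\le\int_0^t\big[\cL(\gamma,\dot\gamma)+\cH(\gamma,\nabla f(\gamma))\big]\,ds .
\end{equation}

\begin{definition}
A face $F$ is \emph{invariant} if $\xi\in T_F(x)$ whenever $x\in F$ and $\cL(x,\xi)<\infty$. A curve \emph{leaves} $F$ if it starts in $F$ and is not contained in $F$. A curve $\gamma:[0,T)\to E$ with $T<\infty$ \emph{explodes} if $|\gamma(t)|\to\infty$ as $t\uparrow T$.
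\end{definition}

Invariance constrains velocities only at points of $F$, so a curve of finite action may still leave an invariant face. For $\cH=x(e^p-1)$, the curve $\gamma(t)=t$ leaves $\{0\}$ with finite action on $[0,1]$.

\subsection{Viscosity solutions}
To treat \eqref{eq:stat} and \eqref{eq:evol} together, we add a source $g\in C_b(E)$:
\begin{equation}\label{eq:gen}
\partial_tu+\kappa u-\cH(x,\nabla u)=g(x),\qquad u(\cdot,0)=h .
\end{equation}
Let $F$ be a face, $x\in F$ and $t>0$. We say that $u$ satisfies the \emph{subsolution inequality on $F$} at $(x,t)$ if
\[
\partial_t\phi(x,t)+\kappa u(x,t)-\cH(x,\nabla\phi(x,t))\le g(x)
\]
for every $\phi\in C^1(\R^{d+1})$ such that $u-\phi$, restricted to $F\times(0,\infty)$, has a finite local maximum at $(x,t)$.

A \emph{subsolution on $F$} is an upper semi-continuous function on $F\times[0,\infty)$ that is bounded for bounded $t$, satisfies this inequality for $t>0$, and has $u(\cdot,0)\le h$. Supersolutions are defined with lower semi-continuity, local minima and the reverse inequalities. A solution is both. If no face is named, then $F=E$.

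Sub- and supersolutions of \eqref{eq:stat} are the bounded semi-continuous functions of $x$ alone that satisfy the respective inequality with $\kappa=1/\lambda$ and $g=h/\lambda$. The \emph{comparison principle} holds for an equation if $u\le v$ for all its subsolutions $u$ and supersolutions $v$.

\section{Assumptions and main results}\label{sec:results}

\subsection{Assumptions on the Hamiltonian}

\begin{assumption}\label{ass:E}
The face $E$ is invariant. Equivalently, $\cH(x,-s\nu_i)\le0$ whenever $x\in E$, $\ell_i(x)=0$ and $s>0$.
\end{assumption}

A non-empty intersection of invariant faces is invariant. Hence every $x\in E$ lies in a smallest invariant face, which we denote by $F_x$.

For $x,y\in E$ and $\eta>0$ we write $x\preceq_\eta y$ if
\[
|x-y|\le\eta\qquad\text{and}\qquad\ell_i(y)\ge(1-\eta)\ell_i(x)\quad\text{for all }i .
\]

\begin{assumption}[One-sided continuity estimate]\label{ass:S}
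Let $x_k\preceq_{\eta_k}y_k$, where $x_k$ converges and $\eta_k\to0$. Let $p_k=q_k+\sum_ia_{k,i}\nu_i$ with $a_{k,i}\ge0$. Suppose that $\sup_k\cH(y_k,p_k)<\infty$ and
\begin{equation}\label{eq:small}
\eta_k|q_k|+\sum_ia_{k,i}\big(\eta_k\ell_i(x_k)+|\ell_i(y_k)-\ell_i(x_k)|\big)\to0 .
\end{equation}
Then, for every $\theta\in(0,1)$,
\begin{equation}\label{eq:S}
\limsup_k\big[\theta^{-1}\cH(x_k,\theta p_k)-\cH(y_k,p_k)\big]\le0 .
\end{equation}
\end{assumption}

\begin{remark}
By convexity, $\theta^{-1}\cH(x,\theta p)\le\cH(x,p)$. For $E=\R^d$, the assumption therefore follows from coercivity, and also from the classical condition $|\cH(x,p)-\cH(y,p)|\le\omega(|x-y|(1+|p|))$. Some such condition is needed even for $\cH=b(x)p$ on $\R$; see \cite{CL83}. Proposition \ref{prop:verify} verifies the assumption for sums of drift, diffusion and jump terms whose intensities vanish like powers of the $\ell_i$. This includes both models in \eqref{eq:models}, whether or not comparison holds for them.
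\end{remark}

As in \cite{DCK24}, we call a Lyapunov function at infinity a containment function.

\begin{definition}
A \emph{containment function} is a function $\Upsilon\in C^1(\R^d)$ that is non-negative on $E$, has compact sublevel sets in $E$, and satisfies $\cH(x,\nabla\Upsilon(x))\le C_\Upsilon$ on $E$ for some $C_\Upsilon\ge0$.
\end{definition}

\subsection{Main results: the comparison principle}

\begin{theorem}[Criterion for comparison]\label{thm:main}
Let Assumptions \ref{ass:E} and \ref{ass:S} hold, and fix $\lambda>0$ and $\kappa\ge0$. The following are equivalent.
\begin{enumerate}[(a)]
\item The comparison principle holds for \eqref{eq:stat} for every $h\in C_b(E)$.
\item The comparison principle holds for \eqref{eq:evol} for every $h\in C_b(E)$.
\item No curve of finite action explodes or leaves an invariant face.
\item A containment function exists, and no curve of finite action leaves an invariant face.
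\end{enumerate}
\end{theorem}

For an invariant face $F$ and $x\in F$, define the value functions
\begin{align*}
R_F(x)&=\sup_\gamma\int_0^\infty e^{-s/\lambda}\big[\lambda^{-1}h(\gamma)-\cL(\gamma,\dot\gamma)\big]\,ds,\\
V_F(x,t)&=\sup_\gamma\Big\{\int_0^te^{-\kappa s}\big[g(\gamma)-\cL(\gamma,\dot\gamma)\big]\,ds+e^{-\kappa t}h(\gamma(t))\Big\}.
\end{align*}
The suprema run over curves that start at $x$ and stay in $F$.

\begin{theorem}[Extremal solutions]\label{thm:extremal}
Let Assumptions \ref{ass:E} and \ref{ass:S} hold, and suppose that a containment function exists.
\begin{enumerate}[(a)]
\item $R_E$ is the unique continuous solution of \eqref{eq:stat} and its largest subsolution.
\item The function $x\mapsto R_{F_x}(x)$ is the smallest supersolution of \eqref{eq:stat}.
\end{enumerate}
The same holds for \eqref{eq:gen}, with $V_E$ and $V_{F_x}$ in place of $R_E$ and $R_{F_x}$.
\end{theorem}

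In particular, sub- and supersolutions are ordered at every point that lies in no proper invariant face.

\subsection{Main results: large deviations}
Let $\mathcal D$ be the set of smooth functions $f(x,t)$ on $\R^d\times\R$ that equal a constant for large $|x|$.

\begin{assumption}\label{ass:X}
For each $n$, $X_n$ is a c\`adl\`ag strong Markov process on a Borel set $E_n\subseteq E$, defined up to explosion, with generator $\mathcal G_n$. Every point of $E$ is a limit of points $x_n\in E_n$. For $f\in\mathcal D$, the function $H_nf=n^{-1}e^{-nf}\mathcal G_ne^{nf}$ is locally bounded, and
\begin{equation}\label{eq:mart}
\exp\Big\{nf(X_n(t),t)-n\int_0^t(\partial_sf+H_nf)(X_n(s),s)\,ds\Big\},
\end{equation}
stopped when $X_n$ leaves a bounded open set, is a martingale. Finally, $H_nf-\cH(x,\nabla f)\to0$ uniformly on bounded sets.
\end{assumption}

Fix $T>0$ and initial states $X_n(0)=x_n\to x$. We give the c\`adl\`ag paths on $[0,T]$ the uniform topology. A path that explodes by time $T$ belongs to no set of such paths. Let $\mathcal I(\gamma)$ be the action of $\gamma$ if $\gamma$ is a curve starting at $x$, and $\infty$ otherwise.

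\begin{theorem}[Large deviation bounds]\label{thm:ldp}
Let Assumptions \ref{ass:E}, \ref{ass:S} and \ref{ass:X} hold, and let $\cA$ be a measurable set of paths. Then
\[
\liminf_n\tfrac1n\log\PP(X_n\in\cA)\ge-\inf\{\mathcal I(\gamma):\gamma\in\operatorname{int}\cA,\ \gamma\text{ stays in }F_x\}.
\]
If $\cA$ is bounded, or if a containment function exists, then
\[
\limsup_n\tfrac1n\log\PP(X_n\in\cA)\le-\inf_{\overline\cA}\mathcal I .
\]
\end{theorem}

Given a containment function, the large deviation principle thus holds with the good rate function $\mathcal I$ whenever no curve of finite action from $x$ leaves $F_x$. This includes every interior point.

\section{Reaction networks}\label{sec:crn}

\begin{setting}\label{set:crn}
Let $E=[0,\infty)^d$. There are finitely many reactions $\alpha_r\to\beta_r$, with $\alpha_r,\beta_r\in\N_0^d$. Put $\zeta_r=\beta_r-\alpha_r$ and
\[
\Lambda_r(x)=k_r(x)\,x^{\alpha_r},\qquad\cH(x,p)=\sum_r\Lambda_r(x)\big(e^{\ip p{\zeta_r}}-1\big),
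\]
where each $k_r$ is continuous and strictly positive on $E$. The process $X_n$ on $n^{-1}\N_0^d$ jumps by $\zeta_r/n$ at rate $n\Lambda^n_r$, where
\[
\Lambda_r^n(x)=k_r(x)\prod_i\prod_{l=0}^{\alpha_{r,i}-1}\Big(x_i-\frac ln\Big).
\]
\end{setting}

Constant $k_r$ give mass-action kinetics. Michaelis--Menten kinetics and mean-field particle systems with simultaneous jumps are also of this form. By \cite[Theorem 5.26]{SW95},
\begin{equation}\label{eq:flux}
\cL(x,\xi)=\inf\Big\{\sum_r\Big(j_r\log\frac{j_r}{\Lambda_r(x)}-j_r+\Lambda_r(x)\Big):\ j_r\ge0,\ \sum_rj_r\zeta_r=\xi\Big\}.
\end{equation}
Assumption \ref{ass:E} holds because a reaction that is active at $x$ cannot consume a species $i$ with $x_i=0$. Assumption \ref{ass:S} follows from Proposition \ref{prop:verify}, and Assumption \ref{ass:X} from Taylor's formula.

\subsection{The comparison principle}

\begin{definition}
A set $S$ of species is \emph{closed} if $\supp\alpha_r\subseteq S$ implies $\supp\beta_r\subseteq S$. The network is \emph{autocatalytic} if there are a closed set $S$, a non-empty set $A$ disjoint from $S$, and numbers $j_r\ge0$ such that
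\begin{equation}\label{eq:auto}
j_r>0\ \Longrightarrow\ \supp\alpha_r\subseteq S\cup A,\qquad\sum_rj_r\zeta_{r,i}>0\quad\text{for all }i\in A .
\end{equation}
\end{definition}

In words, the species in $A$ cannot be made from those in $S$, but can all multiply once they are present. Complements of closed sets are the siphons of \cite{ADS07}. Closely related notions of autocatalysis appear in \cite{DG14,BLN20}.

\begin{theorem}\label{thm:crn}
In Setting \ref{set:crn}, the comparison principle holds for all $h$ if and only if a containment function exists and the network is not autocatalytic.
\end{theorem}

We use an averaging argument familiar from continuous Petri nets \cite{FH15}. For a path $\gamma$, let $\supp\gamma$ be the set of $i$ with $\gamma_i\not\equiv0$.

\begin{lemma}\label{lem:average}
Let $\gamma:[0,T]\to E$ have finite action. There are $j_r\in\N_0$, with $j_r=0$ unless $\supp\alpha_r\subseteq\supp\gamma$, such that $\sum_rj_r\zeta_{r,i}\ge1$ for all $i\in\supp\gamma\setminus\supp\gamma(0)$.
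\end{lemma}

\begin{proof}
By \eqref{eq:flux}, $\dot\gamma$ lies almost everywhere in the closed convex cone generated by the $\zeta_r$ with $\supp\alpha_r\subseteq\supp\gamma$. Hence so does $T^{-1}\int_0^T\gamma\,dt-\gamma(0)$, which is positive in the stated coordinates. Approximate its coefficients by rationals and clear denominators.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crn}]
By \eqref{eq:flux}, the face $E_S=\{x:\supp x\subseteq S\}$ is invariant exactly when $S$ is closed. If a curve of finite action leaves this face, Lemma \ref{lem:average} gives \eqref{eq:auto} with $A=\supp\gamma\setminus S$.

Conversely, assume \eqref{eq:auto} and take $x\in E_S^\circ$. For small $t$, the curve $\gamma(t)=x+t\sum_rj_r\zeta_r$ lies in $E$ and leaves $E_S$. If $j_r>0$, then $\Lambda_r(\gamma(t))$ is bounded below by a multiple of a power of $t$. Since $\log t$ is integrable, \eqref{eq:flux} shows that the action is finite. Now apply Theorem \ref{thm:main}.
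\end{proof}

For example, comparison holds for $\mathsf A+\mathsf B\rightleftharpoons\mathsf C$, although this network has three proper invariant faces. It fails for the epidemic $\mathsf S+\mathsf I\to2\mathsf I$, $\mathsf I\to\mathsf R$.

\subsection{Large deviations from an arbitrary initial state}
Reaction $r$ can fire from $z\in\N_0^d$ if $z\ge\alpha_r$, and it leads to $z+\zeta_r$. Let $\overline\N=\N_0\cup\{\infty\}$.

\begin{definition}
A set $S$ of species is \emph{producible} from $m\in\overline\N^d$ if the following holds for every $K$. Some sequence of reactions leads from a finite state $z\le m$ to a state with at least $K$ molecules of each species in $S$.
\end{definition}

This property can be read off from the finite coverability tree of Karp and Miller \cite{KM69}.

\begin{theorem}\label{thm:crnldp}
In Setting \ref{set:crn}, let $X_n(0)\to x$ in $E$ and $nX_n(0)\to m$ in $\overline\N^d$. Put
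\[
\mathcal I_m(\gamma)=\begin{cases}\mathcal I(\gamma)&\text{if $\supp\gamma$ is producible from $m$},\\ \infty&\text{otherwise.}\end{cases}
\]
Then every bounded measurable set $\cA$ of paths satisfies
\[
-\inf_{\operatorname{int}\cA}\mathcal I_m\le\liminf_n\tfrac1n\log\PP(X_n\in\cA)\le\limsup_n\tfrac1n\log\PP(X_n\in\cA)\le-\inf_{\overline\cA}\mathcal I_m .
\]
If a containment function exists, this holds for all measurable $\cA$, and $\mathcal I_m$ is a good rate function.
\end{theorem}

The proof is in Section \ref{sec:ldp}. Every bounded sequence of initial states has a subsequence as in the theorem, so these are all the rate functions that can occur.

\begin{remark}
Take $\mathsf C\to\mathsf A\to2\mathsf A$ and $\mathsf C\to\mathsf B\to2\mathsf B$, and start with $m_{\mathsf C}$ molecules of $\mathsf C$ and nothing else. If $m_{\mathsf C}=1$, either $\mathsf A$ or $\mathsf B$ can become macroscopic at finite cost, but not both. If $m_{\mathsf C}=2$, both can.

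More generally, in an autocatalytic network the curve from the proof of Theorem \ref{thm:crn} is allowed when $m\equiv\infty$ and forbidden when $m$ vanishes outside $S$. Given a containment function, comparison therefore holds exactly when the rate function depends only on the macroscopic initial state.
\end{remark}

\section{Degenerate diffusions}\label{sec:diff}

\begin{setting}\label{set:diff}
Let $\cH(x,p)=\ip{b(x)}p+\frac12\ip{A(x)p}p$ satisfy Assumption \ref{ass:S}, with $A$ continuous, symmetric and positive semi-definite. The field $b$ is locally Lipschitz and $\ip{\nu_i}b\ge0$ where $\ell_i=0$. Moreover, $A\nu_i=\ell_iw_i$ for locally Lipschitz vector fields $w_i$.
\end{setting}

Proposition \ref{prop:verify} gives conditions on $b$ and $A$ that imply Assumption \ref{ass:S}.

\begin{theorem}\label{thm:diff}
In Setting \ref{set:diff}, a face $F$ is invariant if and only if $\ip{\nu_F}b=0$ on $F$. The comparison principle holds for all $h$ if and only if a containment function exists and
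\begin{equation}\label{eq:feller}
\ip{\nu_i}{w_i}=0\ \text{ on }F,\qquad\text{for every invariant face $F$ and every }i\in I(F).
\end{equation}
\end{theorem}

\begin{proof}
The velocities of finite cost at $x$ form the set $b(x)+\operatorname{range}A(x)$, and $A(x)\nu_i=0$ if $\ell_i(x)=0$. This gives Assumption \ref{ass:E} and the first claim. Fix an invariant face $F$. By Theorem \ref{thm:main}, it suffices to show that \eqref{eq:feller} holds for $F$ exactly when no curve of finite action leaves $F$.

Assume \eqref{eq:feller}. By \eqref{eq:hoffman}, on compact sets we have $\ip{\nu_F}b\le C\ell_F$ and
\[
\ip{A\nu_F}{\nu_F}\le N\sum_{i\in I(F)}\ell_i\ip{\nu_i}{w_i}\le C\ell_F^2 .
\]
For $f=\log(\eps+\ell_F)$, the function $\cH(x,\nabla f)$ is thus locally bounded above, uniformly in $\eps$. Letting $\eps\downarrow0$ in \eqref{eq:young} shows that curves of finite action cannot leave $F$.

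Conversely, note that $\ip{\nu_i}{w_i}\ge0$ on $E$, and suppose that it is positive at some $x\in F$ for some $i\in I(F)$. For $j\ne i$, the symmetry of $A$ gives $\ell_i\ip{\nu_j}{w_i}=\ell_j\ip{\nu_i}{w_j}$. By continuity, $\ip{\nu_j}{w_i}=0$ on the $j$-th facet. Hence $b+tw_i$ lies in the tangent cone of $E$ for $t\ge0$, and by Nagumo's theorem
\[
\dot\gamma=b(\gamma)+tw_i(\gamma),\qquad\gamma(0)=x,
\]
has a local solution in $E$. For small $t$ we have $\frac d{dt}\ell_i(\gamma)\ge ct-C\ell_i(\gamma)$, so $\ell_i(\gamma(t))\ge c't^2$. Thus $\gamma$ leaves $F$, and
\[
\cL(\gamma,\dot\gamma)=\frac{t^2\ip{\nu_i}{w_i(\gamma)}}{2\ell_i(\gamma)}
\]
is bounded.
\end{proof}

The Wright--Fisher model with types $0,\dots,d$ is the second Hamiltonian in \eqref{eq:models} on the simplex, with $x_0=1-\sum_{i\ge1}x_i$, $p_0=0$ and
\[
b_i(x)=\sum_j(\mu_{ji}x_j-\mu_{ij}x_i)+x_i\Big(s_i(x)-\sum_jx_js_j(x)\Big).
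\]
Here $\mu_{ij}\ge0$ are mutation rates and the fitnesses $s_i$ are Lipschitz. Proposition \ref{prop:verify} applies, and $\ip{\nu_i}{w_i}=1-x_i$. So comparison holds exactly when no proper face is invariant, that is, when $(\mu_{ij})$ is irreducible. For arbitrary $\mu$, Theorem \ref{thm:ldp} gives the small-noise large deviation principle whenever every type can be reached by mutation from a type with positive initial frequency.

\section{Curves of finite action and the value functions}\label{sec:curves}

Assumption \ref{ass:E} is in force from now on. Let $\cL_m(x,\xi)=\sup_{|p|\le m}\{\ip p\xi-\cH(x,p)\}$, so that $\cL_\infty=\cL$. For compact $K$ and finite $m$,
\begin{equation}\label{eq:superlinear}
\cL_m(x,\xi)\ge m|\xi|-C_{K,m},\qquad x\in K .
\end{equation}
For a curve on $[0,T]$ and a bounded weight $w\ge0$,
\begin{equation}\label{eq:dual}
\int_0^Tw\,\cL(\gamma,\dot\gamma)\,dt=\sup_{p\in L^\infty}\int_0^Tw\,\big[\ip p{\dot\gamma}-\cH(\gamma,p)\big]\,dt .
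\end{equation}
To see this, maximize pointwise over initial segments of a dense sequence of momenta that starts with $0$, and use monotone convergence.

\begin{lemma}\label{lem:compact}
Let $\gamma_k:[0,T_k]\to K$ be curves in a compact set, extended as constants. Suppose that $T_k\to T$, that $m_k\to\infty$ in $(0,\infty]$, and that $\int_0^{T_k}\cL_{m_k}(\gamma_k,\dot\gamma_k)\,dt$ is bounded. Then a subsequence converges uniformly to a curve $\gamma$, and along it
\[
\int_0^Te^{-\kappa t}\cL(\gamma,\dot\gamma)\,dt\le\liminf_k\int_0^{T_k}e^{-\kappa t}\cL_{m_k}(\gamma_k,\dot\gamma_k)\,dt .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:superlinear}, the $\dot\gamma_k$ are uniformly integrable. Along a subsequence, $\gamma_k\to\gamma$ uniformly and $\dot\gamma_k\to\dot\gamma$ weakly in $L^1$. For fixed $p\in L^\infty$, the integral on the right of \eqref{eq:dual} passes to the limit.
\end{proof}

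\begin{lemma}\label{lem:flow}
Let $F$ be invariant, $K\subseteq F$ compact and $p\in\R^d$. There are $t_0,C>0$ such that from each $x\in K$ there starts a curve $\gamma:[0,t_0]\to F$ with
\[
|\dot\gamma|\le C,\qquad\cL(\gamma,\dot\gamma)=\ip p{\dot\gamma}-\cH(\gamma,p)\quad\text{a.e.}
\]
If a containment function exists, then from each $x\in F$ there starts a curve $[0,\infty)\to F$ of zero action.
\end{lemma}

\begin{proof}
We use the viability theorem \cite[Lemma 5.1]{De92}. It gives global solutions in a closed set for every bounded, upper semi-continuous differential inclusion whose values are compact and convex and meet the tangent cone. The map $x\mapsto\partial_p\cH(x,p)$ is locally bounded and upper semi-continuous, with non-empty compact convex values. These velocities give equality in Young's inequality, so they lie in $T_F(x)$. Apply the theorem after multiplying by a cut-off that equals one near $K$.

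For $p=0$ the curves have zero action. By \eqref{eq:young} they satisfy $\Upsilon(\gamma(t))\le\Upsilon(x)+C_\Upsilon t$, so they can be continued indefinitely.
\end{proof}

\begin{lemma}\label{lem:sub}
Let $u(x,t)$ be finite, with $t>0$. Suppose that a curve $\gamma$ in $F$ of finite action starts at $x$ and satisfies, for all small $s$,
\[
u(x,t)\le\int_0^se^{-\kappa r}\big[g(\gamma)-\cL(\gamma,\dot\gamma)\big]\,dr+e^{-\kappa s}u(\gamma(s),t-s).
\]
Then $u$ satisfies the subsolution inequality on $F$ at $(x,t)$.
\end{lemma}

\begin{proof}
If $\phi$ touches $u$ from above at $(x,t)$, the inequality also holds for $\phi$. The chain rule and Young's inequality give
\[
0\le\int_0^se^{-\kappa r}\big[g+\cH(\cdot,\nabla\phi)-\partial_t\phi-\kappa\phi\big](\gamma(r),t-r)\,dr .
\]
Divide by $s$ and let $s\downarrow0$.
\end{proof}

The next result is the form that the existence theorem of \cite{DCK24} takes in our setting. We include a proof because our definition of solutions is local.

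\begin{proposition}\label{prop:value}
Suppose that a containment function exists, and let $F$ be invariant. Then $V_F$ is a subsolution of \eqref{eq:gen} on $F$, and its lower semi-continuous envelope $(V_F)_*$ is a supersolution on $F$.
\end{proposition}

\begin{proof}
Since $\cL\ge0$ and curves of zero action exist, $V_F$ is bounded for bounded $t$. These curves have locally bounded speed, so $(V_F)_*(\cdot,0)\ge h$.

For $(x,t)$ in a compact set, almost optimal curves have bounded action. By \eqref{eq:young} applied to $\Upsilon$, they stay in a compact set. Lemma \ref{lem:compact} shows that $V_F$ is upper semi-continuous and that optimal curves exist. Lemma \ref{lem:sub} applies along an optimal curve, so $V_F$ is a subsolution.

Let $\phi$ touch $(V_F)_*$ from below at $(x,t)$ with $t>0$, and put $p=\nabla\phi(x,t)$. Choose $(x_k,t_k)\to(x,t)$ with $(V_F-\phi)(x_k,t_k)\to0$. Let $\gamma_k$ be the curve of Lemma \ref{lem:flow} that starts at $x_k$. Following $\gamma_k$ for a small time $s$ and continuing optimally gives
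\[
(V_F-\phi)(x_k,t_k)\ge\int_0^se^{-\kappa r}\big[g+\cH(\cdot,p)+\ip{\nabla\phi-p}{\dot\gamma_k}-\partial_t\phi-\kappa\phi\big]\,dr,
\]
where the integrand is evaluated at $(\gamma_k(r),t_k-r)$. Let $k\to\infty$, divide by $s$ and let $s\downarrow0$. Since $|\dot\gamma_k|\le C$, this yields the supersolution inequality.
\end{proof}

\section{Construction of a containment function}\label{sec:lyap}

\begin{proposition}\label{prop:lyap}
A containment function exists if and only if no curve of finite action explodes. It can then be chosen smooth.
\end{proposition}

\begin{proof}
A containment function excludes explosion by \eqref{eq:young}. Assume conversely that no curve of finite action explodes. We may suppose that $E$ is unbounded. Fix a large $R$.

\textit{Step 1.} There is $R'>R$ such that every curve from $\{|x|\le R\}$ to $\{|x|\ge R'\}$ has $\int(1+\cL)\,dt>1$.

Otherwise there are curves $\gamma_k$ from $\{|x|\le R\}$ to $\{|x|\ge k\}$ with $\int(1+\cL)\,dt\le1$. For each integer $j>R$, stop them when they first reach $|x|=j$. Lemma \ref{lem:compact} and a diagonal argument give an unbounded curve $\gamma:[0,T)\to E$ with $T\le1$ and action at most one. By \eqref{eq:superlinear}, it has finite length inside each compact set. It therefore explodes, which is a contradiction.

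By Lemma \ref{lem:compact} again, applied to curves stopped at $|x|=R'$, the statement remains true with $\cL_m$ in place of $\cL$ for some finite $m$.

\textit{Step 2.} Let $\rho(x)$ be the minimum of $1$ and the infimum of $\int(1+\cL_m)\,dt$ over curves from $\{|\cdot|\le R\}$ to $x$. Then $\rho=0$ for $|x|\le R$ and $\rho=1$ for $|x|\ge R'$. Along segments in $E$,
\[
\rho(x+t\xi)\le\rho(x)+\int_0^t\big[1+\cL_m(x+s\xi,\xi)\big]\,ds .
\]
Since $\cL_m$ is continuous, $\rho$ is Lipschitz. At interior points of differentiability, $\ip{\nabla\rho}\xi\le1+\cL_m(x,\xi)$ for all $\xi$. By convex duality, $|\nabla\rho|\le m$ and $\cH(x,\nabla\rho)\le1$ there.

Extend $\rho$ to a Lipschitz function on $\R^d$. Take a smooth probability density $\chi$ with compact support in the interior of $E$, and put
\[
\phi(x)=\int\rho\big((1-\eps)x+\eps w\big)\chi(w)\,dw .
\]
This function is smooth and takes values in $[0,1]$ on $E$. For small $\eps$ it equals $0$ on $E\cap\{|x|\le R-1\}$ and $1$ on $E\cap\{|x|\ge R'+1\}$. Jensen's inequality and the local uniform continuity of $\cH$ give $\cH(x,\nabla\phi)\le2$ on $E$ for small $\eps$. A cut-off that does not change $\phi$ on $E$ makes it vanish for $|x|\le R-2$.

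\textit{Step 3.} Construct such functions $\phi_j$ with radii $R_{j+1}>R_j'+3$. On $E$ their gradients have disjoint supports, so $\Upsilon=\sum_j\phi_j$ is a smooth containment function.
\end{proof}

\section{Comparison from the interior of a face}\label{sec:core}

From here on, Assumption \ref{ass:S} is also in force. For a lower semi-continuous function $v$, a face $F$ and $x\in F$, put
\[
v^F(x,t)=\liminf_{(y,s)\to(x,t),\ y\in F^\circ}v(y,s),
\]
where constant sequences are allowed. Then $v^F$ is lower semi-continuous and $v^F\ge v$, with equality for $x\in F^\circ$. The following proposition is the central estimate of the paper.

\begin{proposition}\label{prop:core}
Let $F$ be a face and let $O$ be relatively open in $F\times[0,\infty)$. Assume the following.
\begin{enumerate}[(a)]
\item $v:O\to\R$ is bounded and lower semi-continuous. It satisfies the supersolution inequality on $F$ at the points with $x\in F^\circ$ and $t>0$.
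\item $u:F\times[0,\infty)\to[-\infty,\infty)$ satisfies the subsolution inequality on $F$ for $t>0$. Each set $\{u\ge c\}$, $c\in\R$, is a compact subset of $O$.
\item $u\le v$ on $O\cap\{t=0\}$.
\end{enumerate}
Then $u\le v^F$ on $O$.
\end{proposition}

\begin{proof}
Suppose that $u(x_0,t_0)>v^F(x_0,t_0)$.

\textit{Step 1: a strict subsolution.} Put $U=\theta^{-1}u-c(1+t)$. Choose $c>0$ small and then $\theta<1$ close to one, so that
\[
m_0:=U(x_0,t_0)-v^F(x_0,t_0)>0,\qquad(\theta^{-1}-1)\max\{\sup u,\|g\|_\infty\}\le c/2 .
\]
Then $U\le u$. At a finite local maximum of $U-\phi$ with $t>0$,
\begin{equation}\label{eq:strict}
\partial_t\phi+\kappa U-\theta^{-1}\cH(x,\theta\nabla\phi)\le g(x)-c/2 .
\end{equation}

The set $K=\{U\ge\inf v-1\}$ is compact. Choose $r>0$ such that its closed $r$-neighbourhood $K'$ in $F\times[0,\infty)$ lies in $O$. Next fix $\eps>0$ with the following property. If $(x,t)\in K$, $(y,s)\in K'$, $|x-y|\le\eps$ and
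\begin{equation}\label{eq:gap}
U(x,t)-v(y,s)-\frac{(t-s)^2}{2\eps}\ge\frac{m_0}2,
\end{equation}
then $t,s>0$ and $|(x,t)-(y,s)|<r$. Such an $\eps$ exists. Indeed, \eqref{eq:gap} gives $|t-s|\le C\sqrt\eps$. If $ts=0$ occurred for arbitrarily small $\eps$, semi-continuity would give $(z,0)\in K$ with $U(z,0)>v(z,0)$, contrary to (c).

\textit{Step 2: the barrier.} Choose $R$ with $|x|\le R-1$ on $K'$. Let $(\ell_i)_{i\in J}$ consist of the functions $\ell_i$ with $i\notin I(F)$ and the $2d$ auxiliary functions $R\pm x_j$. Write $\nu_i$ for their gradients and put
\[
\psi_i(x,y,\eta)=\ell_i(y)-(1-\eta)\ell_i(x).
\]
Let $D$ be the set of $(x,t,y,s,\eta)\in K\times K'\times[0,\frac12]$ at which all $\psi_i$ are positive. On $D$ we have $y\in F^\circ$. The auxiliary functions give $\eta>0$ and $|y_j-x_j|\le2R\eta$. Hence
\begin{equation}\label{eq:order}
x\preceq_{C_0\eta}y\quad\text{on }D,\qquad C_0=2R\sqrt d .
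\end{equation}
Let $\Psi$ be an upper bound for the $\psi_i$ on $D$. For $k>0$ and $\tau\ge0$ define
\[
\Phi_{k,\tau}=(1-\eta)U(x,t)-v(y,s)-\frac{(t-s)^2}{2\eps}-k\eta+\tau\sum_{i\in J}\log\frac{\psi_i}\Psi ,
\qquad M_k=\sup_D\Phi_{k,0}.
\]

We claim that $M_k\ge m_0$. Take $(x,t)=(x_0,t_0)$, fix $\eta$, and let $(y,s)$ run through a sequence that realizes $v^F(x_0,t_0)$. Eventually all $\psi_i$ are positive. This follows by continuity if $\ell_i(x_0)>0$, and from $y\in F^\circ$ if $\ell_i(x_0)=0$. Passing to the limit and then letting $\eta\downarrow0$ proves the claim. Since $M_k$ is non-increasing, it converges as $k\to\infty$.

For $k\in\N$, choose $\tau_k\in(0,1/k]$ with $\sup_D\Phi_{k,\tau_k}\ge M_k-1/k$. The function $\Phi_{k,\tau_k}$ is upper semi-continuous and tends to $-\infty$ when some $\psi_i\to0$. It therefore has a maximizer $(x_k,t_k,y_k,s_k,\eta_k)\in D$. Evaluating $\Phi_{k/2,0}$ at this point gives $M_{k/2}\ge M_k-1/k+k\eta_k/2$, so
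\begin{equation}\label{eq:keta}
k\eta_k\to0 .
\end{equation}
For large $k$, the maximizer thus satisfies \eqref{eq:gap}, $|x_k-y_k|\le\eps$ and $0<\eta_k<\frac12$.

\textit{Step 3: the momentum.} Put
\[
a_{k,i}=\frac{\tau_k}{\psi_i(x_k,y_k,\eta_k)}>0,\qquad p_k=\sum_{i\in J}a_{k,i}\nu_i .
\]
The derivative of $\Phi_{k,\tau_k}$ in $\eta$ vanishes at the maximizer. This reads
\[
\sum_{i\in J}a_{k,i}\ell_i(x_k)=k+U(x_k,t_k).
\]
All summands are non-negative, so \eqref{eq:keta} gives $a_{k,i}\eta_k\ell_i(x_k)\to0$ for each $i$. Moreover,
\[
a_{k,i}|\ell_i(y_k)-\ell_i(x_k)|\le a_{k,i}\psi_i+a_{k,i}\eta_k\ell_i(x_k)=\tau_k+o(1)\to0 .
\]
Let $q_k$ be the contribution of the auxiliary functions to $p_k$. These functions are at least one at $x_k$, so $\eta_k|q_k|\to0$. Hence \eqref{eq:small} holds with $C_0\eta_k$ in place of $\eta_k$, where we put $a_{k,i}=0$ for $i\in I(F)$.

\textit{Step 4: the contradiction.} Since $U(x_k,t_k)\ge\inf v$, while $U<\inf v-1$ outside $K$, the maximum in $(x,t)$ is a local maximum relative to $F\times(0,\infty)$. By the choice of $\eps$, the same holds in $(y,s)$. Inequality \eqref{eq:strict} and assumption (a) give
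\begin{align*}
\frac{t_k-s_k}{(1-\eta_k)\eps}+\kappa U(x_k,t_k)-\theta^{-1}\cH(x_k,\theta p_k)&\le g(x_k)-c/2,\\
\frac{t_k-s_k}{\eps}+\kappa v(y_k,s_k)-\cH(y_k,p_k)&\ge g(y_k).
\end{align*}
As $\eps$ is fixed, the second line bounds $\cH(y_k,p_k)$ from above. Subtracting, and using $U(x_k,t_k)\ge v(y_k,s_k)$, we obtain
\[
\liminf_k\big[\theta^{-1}\cH(x_k,\theta p_k)-\cH(y_k,p_k)\big]\ge c/2 .
\]
In view of \eqref{eq:order} and Step 3, this contradicts Assumption \ref{ass:S} along a subsequence on which $x_k$ converges.
\end{proof}

\begin{corollary}\label{cor:core}
Suppose that a containment function exists. If $u$ is a subsolution and $v$ a supersolution of \eqref{eq:gen} on a face $F$, then $u\le v^F$.
\end{corollary}

\begin{proof}
Let $B=C_\Upsilon+\|g\|_\infty+\|h\|_\infty$ and $T,\eps>0$. Put
\[
\hat u=(1+\eps)u-\eps\Upsilon-\eps B(1+t)-\frac\eps{T-t}\quad\text{for }t<T,
\]
and $\hat u=-\infty$ otherwise. By convexity,
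\[
(1+\eps)\,\cH\Big(x,\frac{p+\eps\nabla\Upsilon}{1+\eps}\Big)\le\cH(x,p)+\eps C_\Upsilon .
\]
Hence $\hat u$ satisfies the subsolution inequality, and $\hat u(\cdot,0)\le h$. Apply Proposition \ref{prop:core} with $O=F\times[0,T)$ and let $\eps\downarrow0$.
\end{proof}

\section{Supersolutions at the boundary}\label{sec:boundary}

In this section, $O$ is relatively open in $E\times[0,\infty)$. The function $v:O\to\R$ is bounded and lower semi-continuous, and satisfies the supersolution inequality on $E$ for $t>0$. No containment function is needed.

\begin{proposition}\label{prop:super}
Let $T>0$ and let $\gamma:[0,T]\to E$ have finite action, with $(\gamma(T-t),t)\in O$ for $0\le t\le T$. Suppose that $(y_k,t_k)\to(\gamma(0),T)$ and that $\gamma$ stays in $F_{y_k}$ for every $k$. Then
\[
\liminf_kv(y_k,t_k)\ge\int_0^Te^{-\kappa s}\big[g(\gamma)-\cL(\gamma,\dot\gamma)\big]\,ds+e^{-\kappa T}v(\gamma(T),0).
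\]
\end{proposition}

The proof rests on three lemmas.

\begin{lemma}\label{lem:restrict}
If $F$ is invariant, then $v$ satisfies the supersolution inequality on $F$ at every $(z,t)\in O$ with $z\in F^\circ$ and $t>0$.
\end{lemma}

\begin{proof}
Let $v-\phi$ have a local minimum relative to $F\times(0,\infty)$ at $(z,t)$. We may assume that it is strict. Let $(y_k,s_k)$ minimize $v-\phi+k\ell_F$ over a small compact neighbourhood in $O$. By the usual penalization argument \cite[Proposition 3.7]{CIL92},
\[
(y_k,s_k)\to(z,t),\qquad v(y_k,s_k)\to v(z,t),\qquad k\ell_F(y_k)\to0 .
\]
With $p_k=\nabla\phi(y_k,s_k)-k\nu_F$, the supersolution inequality gives
\[
\limsup_k\cH(y_k,p_k)\le\partial_t\phi(z,t)+\kappa v(z,t)-g(z).
\]
Let $x_k$ be the point of $F$ nearest to $y_k$, and put $\eta_k=C\ell_F(y_k)+k^{-2}$. Since $z\in F^\circ$, \eqref{eq:hoffman} gives $x_k\preceq_{\eta_k}y_k$ for large $C$ and $k$. Also $\eta_k|p_k|\to0$, so Assumption \ref{ass:S} applies with $q_k=p_k$.

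By invariance, $\cH(x_k,\cdot)$ is unchanged by translations along $\nu_F$. We conclude that
\[
\theta^{-1}\cH(z,\theta\nabla\phi(z,t))\le\partial_t\phi(z,t)+\kappa v(z,t)-g(z).
\]
Let $\theta\uparrow1$.
\end{proof}

\begin{lemma}\label{lem:dichotomy}
If $F$ is not invariant, then $\lim_{s\to\infty}\cH(x,s\nu_F)=\infty$ for every $x\in F^\circ$.
\end{lemma}

\begin{proof}
By convexity, the conclusion fails exactly on the set
\[
Z=\{x\in F^\circ:\cH(x,s\nu_F)\le0\text{ for all }s>0\},
\]
which is closed in $F^\circ$. We show that it is also open. Suppose that $x_k\in F^\circ\setminus Z$ converges to $y\in Z$, and choose $s_k>0$ with $\cH(x_k,s_k\nu_F/2)\ge1$. We have $x_k\preceq_{\eta_k}y$ with $\eta_k=C|x_k-y|$. The momenta $p_k=s_k\nu_F$ satisfy \eqref{eq:small} with $q_k=0$, because $\ell_i(x_k)=\ell_i(y)=0$ for $i\in I(F)$. This contradicts \eqref{eq:S} for $\theta=\frac12$.

So if $Z\ne\emptyset$, then $Z=F^\circ$, and by continuity $\cH(x,s\nu_F)\le0$ on $F$. Young's inequality gives $\ip{\nu_F}\xi\le0$ whenever $x\in F$ and $\cL(x,\xi)<\infty$. Together with $\xi\in T_E(x)$, this means that $\xi\in T_F(x)$. Thus $F$ is invariant.
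\end{proof}

\begin{lemma}\label{lem:ignite}
For every $(z,t)\in O$ with $t>0$, there is an invariant face $G\ni z$ with $v(z,t)=v^G(z,t)$.
\end{lemma}

\begin{proof}
Let $F$ be the face with $z\in F^\circ$. We use induction on its codimension. If $F$ is invariant, in particular if $F=E$, take $G=F$.

Otherwise we claim that there are $(y_k,s_k)\to(z,t)$ with $y_k\notin F$ and $v(y_k,s_k)\to v(z,t)$. If not, there is $\delta>0$ such that $v(y,s)\ge v(z,t)+\delta$ for all $(y,s)$ near $(z,t)$ with $y\notin F$. Put $\phi(y,s)=-k|(y,s)-(z,t)|^2$. For large $k$, the function $v-\phi$ has a local minimum $(\bar y,\bar s)$ near $(z,t)$ with $v(\bar y,\bar s)\le v(z,t)$. Hence $\bar y\in F^\circ$. Because of the gap $\delta$, the same point is a local minimum of $v-\phi-\sigma\ell_F$ for every $\sigma>0$. With $p=\nabla\phi(\bar y,\bar s)$, it follows that
\[
2\cH(\bar y,\sigma\nu_F/2)\le\cH(\bar y,p+\sigma\nu_F)+\cH(\bar y,-p)
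\]
is bounded above in $\sigma$. This contradicts Lemma \ref{lem:dichotomy} and proves the claim.

By \eqref{eq:near}, for large $k$ the point $y_k$ lies in the relative interior of a face strictly larger than $F$. By induction, $v(y_k,s_k)=v^{G_k}(y_k,s_k)$ for invariant faces $G_k\ni y_k$. Along a subsequence $G_k=G$. Then $z\in G$ and $v^G(z,t)\le v(z,t)$, and the reverse inequality always holds.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:super}]
Pass to a subsequence that realizes the lower limit and on which Lemma \ref{lem:ignite} gives a fixed invariant face $G$. Then $G\supseteq F_{y_k}$ contains $\gamma$, and the lower limit is at least $v^G(\gamma(0),T)$. For $0\le t\le T$ put
\[
u(\gamma(T-t),t)=\int_{T-t}^Te^{-\kappa(s-T+t)}\big[g(\gamma)-\cL(\gamma,\dot\gamma)\big]\,ds+e^{-\kappa t}v(\gamma(T),0),
\]
and let $u=-\infty$ elsewhere. By Lemmas \ref{lem:sub} and \ref{lem:restrict}, Proposition \ref{prop:core} applies on $G$. It gives $u(\gamma(0),T)\le v^G(\gamma(0),T)$.
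\end{proof}

\section{Proofs of the comparison theorems}\label{sec:proofs}

\subsection{The extremal solutions}

\begin{proof}[Proof of Theorem \ref{thm:extremal}]
\textit{The time dependent case.} Let $F$ be invariant. Proposition \ref{prop:value} and Corollary \ref{cor:core} give
\[
V_F(x,t)\le\liminf_{(y,s)\to(x,t),\ y\in F^\circ}V_F(y,s).
\]
Let $(x_k,t_k)\to(x,t)$ be any sequence in $F\times[0,\infty)$. By upper semi-continuity, there are $y_k\in F^\circ$ with $|y_k-x_k|\le1/k$ and $V_F(y_k,t_k)\le V_F(x_k,t_k)+1/k$. Hence $\liminf_kV_F(x_k,t_k)\ge V_F(x,t)$. So $V_F$ is a continuous solution on $F$. By Corollary \ref{cor:core}, $V_E$ is the largest subsolution.

Put $W(x,t)=V_{F_x}(x,t)$. Proposition \ref{prop:super}, applied with a constant sequence, shows that every supersolution is at least $W$. We check that $W$ is itself a supersolution. By \eqref{eq:near}, $F_y\supseteq F_x$ for $y$ near $x$. There are finitely many invariant faces $G\supseteq F_x$, and each $V_G$ is continuous with $V_G(x,t)\ge W(x,t)$. So $W$ is lower semi-continuous. For $y\in F_x$ near $x$ we have $F_y=F_x$. Hence $W=V_{F_x}$ near $x$ in $F_x$, and $W$ inherits the supersolution inequality at $(x,t)$ from $V_{F_x}$.

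Every solution lies between $W$ and $V_E$, which agree in the interior of $E$. So $V_E$ is the only continuous solution.

\textit{The stationary case.} Take $\kappa=1/\lambda$ and $g=h/\lambda$. Let $V_F^c$ be the value function with constant initial datum $c$. Continuing curves at zero action shows that
\[
|V_F^c(x,t)-R_F(x)|\le e^{-t/\lambda}(|c|+\|h\|_\infty).
\]
Thus $R_F$ is continuous. By dynamic programming, $R_F$ coincides at all times with the value function whose initial datum is $R_F$. It is therefore a stationary solution on $F$. The argument given for $W$ shows that $R_{F_x}(x)$ is a supersolution.

A subsolution $u$ of \eqref{eq:stat} is a subsolution of the evolution equation with initial datum $c=\sup u$. So $u\le V_E^c(\cdot,t)$, and letting $t\to\infty$ gives $u\le R_E$. In the same way, every supersolution is at least $R_{F_x}(x)$. Uniqueness of the continuous solution follows as before.
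\end{proof}

\subsection{The criterion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Statements (c) and (d) are equivalent by Proposition \ref{prop:lyap}. Under (d), curves of finite action from $x$ stay in $F_x$. The largest subsolution and the smallest supersolution of Theorem \ref{thm:extremal} then coincide, which gives (a) and (b).

It remains to show that both (a) and (b) fail if (c) fails. Note first that if $F$ is invariant and $\phi|_F$ has a local maximum at $x$, then
\begin{equation}\label{eq:maxprinciple}
\cH(x,\nabla\phi(x))=\sup_{\xi\in T_F(x)}\{\ip{\nabla\phi(x)}\xi-\cL(x,\xi)\}\le0 .
\end{equation}
In particular, $0$ is a supersolution of both equations when $h=0$.

\textit{Case 1: a curve $\gamma:[0,T)\to E$ of finite action explodes.} Choose $M$ so large that
\[
w(s)=Me^{-\kappa(T-s)}-\int_s^Te^{-\kappa(r-s)}\cL(\gamma,\dot\gamma)\,dr
\]
is positive on $[0,T)$. With $\max\emptyset=0$, put
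\[
u(x,t)=\max\{w(s):\ s\in[0,T),\ \gamma(s)=x,\ T-s\le t\}.
\]
Since $\gamma$ is a proper map, the maximum exists and $u$ is upper semi-continuous. Also $0\le u\le M$ and $u(\cdot,0)=0$. Where $u>0$, Lemma \ref{lem:sub} applies with $g=0$ and the curve $\gamma(s+\cdot)$, for a maximizing $s$. Where $u=0$, it applies with a short curve of zero action from Lemma \ref{lem:flow}.

Thus $u$ is a subsolution of \eqref{eq:evol} with $h=0$ that is positive somewhere, and (b) fails. For $\kappa=1/\lambda$, the same reasoning shows that $u(\cdot,T)$ is a subsolution of \eqref{eq:stat} with $h=0$. So (a) fails too.

\textit{Case 2: no curve of finite action explodes, but one leaves an invariant face $F$.} Let $\gamma(0)\in F$ and $\gamma(T)\notin F$. Put
\[
h=M\min\{1,\ell_F/\ell_F(\gamma(T))\},\qquad v=M\mathbf 1_{E\setminus F}\ge h .
\]
By \eqref{eq:maxprinciple} for $F$ and for $E$, the function $v$ is a supersolution of both equations. A containment function exists, so $R_E$ and $V_E$ are subsolutions. Continue $\gamma$ at zero action. For large $M$, this curve shows that $R_E(\gamma(0))$ and $V_E(\gamma(0),T)$ are positive, whereas $v(\gamma(0))=0$.
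\end{proof}

\section{Proofs of the large deviation theorems}\label{sec:ldp}

The upper bound follows the standard route \cite{FK06}. The lower bound combines the half-relaxed limits of \cite{BP88} with Proposition \ref{prop:super}. Both use a short-time estimate.

\begin{lemma}\label{lem:short}
For compact $K$ and $\delta,B>0$, there is $C$ such that, for large $n$,
\[
\PP_y\Big(\sup_{s\le t}|X_n(s)-y|\ge\delta\Big)\le e^{-n(B-Ct)},\qquad y\in K\cap E_n,\ t\le1 .
\]
\end{lemma}

\begin{proof}
Cover $K$ by finitely many balls of radius $\delta/4$. For each ball, take $f\in\mathcal D$ that vanishes on it and equals $B$ outside the concentric ball of radius $\delta/2$. Stop \eqref{eq:mart} on leaving the larger ball.
\end{proof}

\subsection{The general bounds}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:ldp}]
We first show that every continuous path $\gamma$ satisfies
\begin{equation}\label{eq:tube}
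\lim_{\delta\downarrow0}\limsup_n\tfrac1n\log\PP(\|X_n-\gamma\|_\infty<\delta)\le-\mathcal I(\gamma).
\end{equation}
We may assume that $\gamma(0)=x$. Use \eqref{eq:mart} with $f(y,t)=\ip{p(t)}y$ on a large ball, where $p$ is smooth. This bounds the left-hand side by $-S$, where
\[
S=\sup_p\Big\{\int_0^T\ip p{d\gamma}-\int_0^T\cH(\gamma,p)\,dt\Big\}
\]
and the first integral is defined by parts. Suppose that $S<\infty$. By mollification, step functions $p$ are also allowed. For disjoint intervals $[a_j,b_j]$ and every $m$, this gives
\[
m\sum_j|\gamma(b_j)-\gamma(a_j)|\le S+C_m\sum_j(b_j-a_j).
\]
So $\gamma$ is absolutely continuous. By dominated convergence all $p\in L^\infty$ are then allowed, and $S\ge\mathcal I(\gamma)$ by \eqref{eq:dual}. This proves \eqref{eq:tube}.

Let the paths in $\cA$ take values in a compact set $K$, and fix $B>0$. Write $\omega(\gamma,t)$ for the largest oscillation of $\gamma$ on intervals of length $t$. By Lemma \ref{lem:short} and the Markov property, there are $t_j>0$ with
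\[
\limsup_n\tfrac1n\log\PP\big(X_n\in\cA,\ \omega(X_n,t_j)>1/j\big)\le-B .
\]
The $K$-valued paths with $\omega(\cdot,t_j)\le1/j$ for all $j$ form a compact set of continuous paths. Cover it by finitely many open balls, each of which either misses $\cA$ or is centred in $\overline\cA$ and is small enough to nearly realize \eqref{eq:tube}. By the Arzel\`a--Ascoli argument, there is $j_0$ such that these balls cover all $K$-valued paths with $\omega(\cdot,t_j)\le1/j$ for $j\le j_0$. Since $B$ is arbitrary, the bound follows for bounded $\cA$.

Finally, let $\Upsilon$ be a containment function, which we take smooth by Proposition \ref{prop:lyap}. Let $\chi$ be smooth and eventually constant, with $0\le\chi'\le1$ and $\chi(s)=s$ for $s\le B$. Take $f\in\mathcal D$ equal to $\chi(\Upsilon)$ on $E$. By convexity, $\cH(\cdot,\nabla f)\le C_\Upsilon$. Hence \eqref{eq:mart} gives
\[
\limsup_n\tfrac1n\log\PP\Big(\sup_{t\le T}\Upsilon(X_n(t))>B\Big)\le-B+\Upsilon(x)+C_\Upsilon T .
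\]
This reduces the general case to the bounded one. In this case $\mathcal I$ is good, by \eqref{eq:young} and Lemma \ref{lem:compact}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:ldp}]
Fix $\gamma$ with $\mathcal I(\gamma)<\infty$, and numbers $\delta>0$ and $M>\mathcal I(\gamma)$. Put $\gamma(s)=x$ for $s<0$ and define
\begin{gather*}
O=\{(y,t)\in E\times[0,\infty):|y-\gamma(T-t)|<\delta\},\\
P_n(y,t)=\PP_y\big((X_n(s),t-s)\in O\text{ for all }s\le t\big),\qquad v_n=\tfrac1n\log(P_n+e^{-nM}).
\end{gather*}
Let $v(y,t)$ be the lower limit of $v_n(y',t')$ as $n\to\infty$ and $(y',t')\to(y,t)$ with $y'\in E_n$. Then $v$ is lower semi-continuous with values in $[-M,0]$. By Lemma \ref{lem:short}, $v(\gamma(T),0)=0$.

We claim that $v$ satisfies the supersolution inequality with $\kappa=0$ and $g=0$ in $O\cap\{t>0\}$. Otherwise, after the usual smoothing of test functions, there is a smooth $\phi$ such that $v-\phi$ has a strict local minimum equal to zero at $(z,t_0)$, and $\partial_t\phi<\cH(\cdot,\nabla\phi)$ there. Choose a closed ball $B_{2r}$ around $(z,t_0)$ on which both properties hold, and whose part over $E$ lies in $O\cap\{t>0\}$. By lowering $\phi$ outside $B_r$, we make it a constant below $-M-1$ outside $B_{2r}$. Then there is $c>0$ with $v_n\ge\phi+c$ outside the open ball $B_r$, for large $n$.

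Along a subsequence, choose $(z_n,t_n)\to(z,t_0)$ with $(v_n-\phi)(z_n,t_n)\to0$. Start $X_n$ at $z_n$, and let $Z_n$ be the exit point of $(X_n(s),t_n-s)$ from $B_r$. The strong Markov property and \eqref{eq:mart} give, for large $n$,
\[
e^{nv_n(z_n,t_n)}=\mathbb E\,e^{nv_n(Z_n)}\ge e^{nc}\,\mathbb E\,e^{n\phi(Z_n)}\ge e^{nc}e^{n\phi(z_n,t_n)} .
\]
This contradiction proves the claim.

Proposition \ref{prop:super} now shows that
\begin{equation}\label{eq:lower}
\liminf_kv(y_k,t_k)\ge-\mathcal I(\gamma)\quad\text{if $(y_k,t_k)\to(x,T)$ and $\gamma$ stays in each $F_{y_k}$.}
\end{equation}
If $\gamma$ stays in $F_x$, it follows that $v(x,T)\ge-\mathcal I(\gamma)>-M$. Hence $\liminf_n\frac1n\log P_n(x_n,T)\ge-\mathcal I(\gamma)$. Since $\delta$ is arbitrary, this is the lower bound.
\end{proof}

\subsection{The bounds for reaction networks}

\begin{proof}[Proof of Theorem \ref{thm:crnldp}]
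We repeatedly use that a sequence of reactions that can fire from $z$ can also fire from any $z'\ge z$. Put $m_n=nX_n(0)$. For large $n$ we have $m_n\le m$, and $m_n$ dominates any given finite $z\le m$. Let $\gamma$ be a continuous path from $x$ and put $S=\supp\gamma$.

\textit{Upper bound.} By the covering argument above, it suffices to prove \eqref{eq:tube} for $\mathcal I_m$. List $S$ as $i_1,\dots,i_q$ so that $\gamma_{i_a}(t_a)>2\delta$ for some times $t_1\le\dots\le t_q$ and some $\delta>0$. Suppose that $\PP(\|X_n-\gamma\|_\infty<\delta)>0$ for infinitely many $n$. We show that $S$ is producible.

For these $n$ there are states $m_n=z_n^0,z_n^1,\dots,z_n^q$, each reachable from the previous one, such that $z_n^a$ has at least $\delta n$ molecules of species $i_a$. Along a subsequence, $z_n^a\to z^a\in\overline\N^d$.

Write $z\leadsto z'$ if every finite state below $z'$ is dominated by a state reachable from some finite state below $z$. This relation is transitive, and it is preserved when the same element of $\overline\N^d$ is added to both sides. By construction, $z^{a-1}\leadsto z^a$. Let $c^a$ equal $\infty$ at $i_1,\dots,i_a$ and $0$ elsewhere. Since $z^a_{i_a}=\infty$,
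\[
z^{a-1}+c^{a-1}\leadsto z^a+c^{a-1}=z^a+c^a .
\]
Hence $m\leadsto z^q+c^q$, so $S$ is producible.

\textit{Lower bound.} Let $\mathcal I_m(\gamma)<\infty$, and define $P_n$ and $v$ as in the previous proof. We move the process at negligible cost to a point where all species of $S$ are macroscopic, and then use \eqref{eq:lower}.

Take the integers $j_r$ of Lemma \ref{lem:average}. Put $J=\sum_rj_r$ and $D=1+\max_r|\alpha_r|_1$. Fix a word in which each reaction $r$ occurs $j_r$ times. For small $\eps>0$, prescribe the first jumps of $X_n$ as follows. First fire a fixed sequence that leaves at least $D(J+1)$ molecules of each species in $S$. This is possible for large $n$ because $S$ is producible. Then repeat the word $\lfloor\eps n\rfloor$ times. Require every waiting time to be at most $1/n$.

This takes time at most $C\eps$, and $X_n$ stays within $C\eps$ of $x$. The total jump rate is at most $Cn$. So the conditional probability of a prescribed step $r$ is at least $e^{-C}\Lambda_r^n$. In particular, the initial sequence has probability at least $n^{-C'}$ for large $n$.

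During the $l$-th repetition, each species in $S\setminus\supp x$ has at least $D+l-1$ molecules, and each species in $\supp x$ has at least $cn$. Each prescribed step therefore has probability at least $c(l/n)^D$, with $c>0$ independent of $\eps$. The probability $\pi_{\eps,n}$ of the whole event satisfies
\[
\liminf_n\tfrac1n\log\pi_{\eps,n}\ge J\int_0^\eps\log(cs^D)\,ds,
\]
and the right-hand side tends to zero with $\eps$.

The final state $y_{\eps,n}$ converges to $y_\eps=x+\eps\sum_rj_r\zeta_r$. The support of $y_\eps$ contains $S$, so $\gamma$ stays in $F_{y_\eps}$. For small $\eps$ the prescribed path stays within $\delta$ of $\gamma$, and the strong Markov property gives
\[
P_n(X_n(0),T)\ge\pi_{\eps,n}\inf_{0\le s\le C\eps}P_n(y_{\eps,n},T-s).
\]
Moreover,
\[
\liminf_n\inf_{0\le s\le C\eps}v_n(y_{\eps,n},T-s)\ge\min_{0\le s\le C\eps}v(y_\eps,T-s).
\]
By \eqref{eq:lower}, the lower limit of the right-hand side as $\eps\downarrow0$ is at least $-\mathcal I(\gamma)>-M$. This proves the lower bound.

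Finally, subsets of producible sets are producible, so the paths with producible support form a closed set. Hence $\mathcal I_m$ is good whenever $\mathcal I$ is.
\end{proof}

\appendix

\section{Verification of Assumption \ref{ass:S}}\label{app}

Call a continuous $f:E\to[0,\infty)$ a \emph{Harnack function} if for every compact $K\subseteq E$ there is $C$ with
\begin{equation}\label{eq:harnack}
f(y)\ge(1-C\eta)f(x)\qquad\text{whenever }x,y\in K,\ x\preceq_\eta y .
\end{equation}
The $\ell_i$ and the strictly positive locally Lipschitz functions are Harnack functions. So are sums, products and positive powers of Harnack functions.

\begin{proposition}\label{prop:verify}
Let
\[
\cH(x,p)=\ip{b(x)}p+\tfrac12|\sigma(x)^Tp|^2+G(x,p),
\]
where $G$ is continuous and convex in $p$, with $G(x,0)=0$. Assumption \ref{ass:S} holds under the following two conditions.
\begin{enumerate}[(a)]
\item The coefficients $b$ and $\sigma$ are locally Lipschitz. For each $i$,
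\[
\ip{\nu_i}b=f_i-\ell_i\varphi_i,\qquad\sigma^T\nu_i=\ell_i\chi_i,
\]
where $f_i$ is a Harnack function and $\varphi_i,\chi_i$ are locally Lipschitz.
\item On each compact $K$ there is a continuous function $c$ such that the functions $G(\cdot,p)+c$ are non-negative and satisfy \eqref{eq:harnack}, with $C$ independent of $p$.
\end{enumerate}
If $b=0$, then $C\eta$ may be replaced in (b) by any modulus of continuity.
\end{proposition}

\begin{proof}
Take sequences as in Assumption \ref{ass:S} and suppress the index $k$. Then $\cH(\cdot,p)=\Gamma+B+\frac12|\sigma^Tp|^2$, where
\[
\Gamma=\sum_ia_if_i+G(\cdot,p)+c\ge0,\qquad B=\ip bq-\sum_ia_i\ell_i\varphi_i-c .
\]
By \eqref{eq:harnack}, eventually $\Gamma(x)\le(1+2C\eta)\Gamma(y)$. By \eqref{eq:small}, the three quantities $B(x)-B(y)$, $\eta B(y)$ and $\sigma(x)^Tp-\sigma(y)^Tp$ tend to zero. Since $(\Gamma+B)(y)\le\cH(y,p)$ is bounded above,
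\[
(\Gamma+B)(x)\le(1+2C\eta)(\Gamma+B)(y)+o(1)\le(\Gamma+B)(y)+o(1).
\]
Also $\theta|\sigma(x)^Tp|^2\le|\sigma(y)^Tp|^2+o(1)$, because $\theta<1$. By the convexity of $G$,
\[
\theta^{-1}\cH(x,\theta p)\le(\Gamma+B)(x)+\tfrac\theta2|\sigma(x)^Tp|^2\le\cH(y,p)+o(1).
\]
If $b=0$, take $f_i=\varphi_i=0$. Then $B$ is bounded, so the argument works with any modulus.
\end{proof}

Condition (b) holds for $G=\sum_r\Lambda_r(x)\Psi_r(p)$ if the $\Lambda_r$ are Harnack functions and the $\Psi_r$ are convex, bounded below and zero at the origin. One takes $c=-\sum_r\Lambda_r\inf\Psi_r$. This covers both Hamiltonians in \eqref{eq:models}, and the version with a modulus covers Setting \ref{set:crn}.

Condition (b) also holds for two-scale reaction Hamiltonians of the type arising in \cite{DCK23}. Suppose that reaction $r$ in addition moves a finite fast variable from $z_r$ to $z_r'$, and that the $k_r$ are locally Lipschitz. Then $G(x,p)$ is the principal eigenvalue of the matrix
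\[
Q_{zz'}(x,p)=\sum_{r:\,z_r=z}\Lambda_r(x)\big(e^{\ip p{\zeta_r}}\mathbf 1_{\{z'=z_r'\}}-\mathbf 1_{\{z'=z\}}\big).
\]
It is convex in $p$ by \cite{Ki61}. For a large constant $c$, the entries of $Q+c\,\mathrm{Id}$ are non-negative on $K$ and satisfy \eqref{eq:harnack} uniformly in $p$. The spectral radius $G+c$ inherits this property, being monotone and homogeneous in the entries. Finally, $G$ is non-decreasing in $p_i$ where $x_i=0$, which gives Assumption \ref{ass:E}. Theorems \ref{thm:main} and \ref{thm:extremal} thus apply without any irreducibility of the fast dynamics.

\begin{thebibliography}{AAPR22}

\bibitem[AAPR22]{AAPR22} A.~Agazzi, L.~Andreis, R.~I.~A.~Patterson and D.~R.~M.~Renger, \emph{Large deviations for Markov jump processes with uniformly diminishing rates}, Stochastic Process. Appl. 152 (2022). arXiv:2102.13040.

\bibitem[ADE18]{ADE18} A.~Agazzi, A.~Dembo and J.-P.~Eckmann, \emph{Large deviations theory for Markov jump models of chemical reaction networks}, Ann. Appl. Probab. 28 (2018). arXiv:1701.02126.

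\bibitem[ADS07]{ADS07} D.~Angeli, P.~De Leenheer and E.~D.~Sontag, \emph{A Petri net approach to the study of persistence in chemical reaction networks}, Math. Biosci. 210 (2007).

\bibitem[AS99]{AS99} D.~Angeli and E.~D.~Sontag, \emph{Forward completeness, unboundedness observability, and their Lyapunov characterizations}, Systems Control Lett. 38 (1999).

\bibitem[BLN20]{BLN20} A.~Blokhuis, D.~Lacoste and P.~Nghe, \emph{Universal motifs and the diversity of autocatalytic systems}, Proc. Natl. Acad. Sci. USA 117 (2020).

\bibitem[BP88]{BP88} G.~Barles and B.~Perthame, \emph{Exit time problems in optimal control and vanishing viscosity method}, SIAM J. Control Optim. 26 (1988).

\bibitem[CIL92]{CIL92} M.~G.~Crandall, H.~Ishii and P.-L.~Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992).

\bibitem[CL83]{CL83} M.~G.~Crandall and P.-L.~Lions, \emph{Viscosity solutions of Hamilton--Jacobi equations}, Trans. Amer. Math. Soc. 277 (1983).

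\bibitem[DCK23]{DCK23} S.~Della Corte and R.~C.~Kraaij, \emph{Well-posedness of a Hamilton--Jacobi--Bellman equation in the strong coupling regime}. arXiv:2310.05659.

\bibitem[DCK24]{DCK24} S.~Della Corte and R.~C.~Kraaij, \emph{Existence of viscosity solutions for Hamilton--Jacobi equations via Lyapunov control}, arXiv preprint (2024).

\bibitem[De92]{De92} K.~Deimling, \emph{Multivalued Differential Equations}, de Gruyter, 1992.

\bibitem[DF98]{DF98} D.~A.~Dawson and S.~Feng, \emph{Large deviations for the Fleming--Viot process with neutral mutation and selection}, Stochastic Process. Appl. 77 (1998).

\bibitem[DFL11]{DFL11} X.~Deng, J.~Feng and Y.~Liu, \emph{A singular 1-D Hamilton--Jacobi equation, with application to large deviation of diffusions}, Commun. Math. Sci. 9 (2011).

\bibitem[DG14]{DG14} A.~Deshpande and M.~Gopalkrishnan, \emph{Autocatalysis in reaction networks}, Bull. Math. Biol. 76 (2014).

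\bibitem[DRW16]{DRW16} P.~Dupuis, K.~Ramanan and W.~Wu, \emph{Large deviation principle for finite-state mean field interacting particle systems}, arXiv preprint (2016).

\bibitem[FH15]{FH15} E.~Fraca and S.~Haddad, \emph{Complexity analysis of continuous Petri nets}, Fund. Inform. 137 (2015).

\bibitem[FK06]{FK06} J.~Feng and T.~G.~Kurtz, \emph{Large Deviations for Stochastic Processes}, American Mathematical Society, 2006.

\bibitem[GH25]{GH25} Y.~Gao and Y.~Han, \emph{State-constrained chemical reactions: discrete-to-continuous Hamilton--Jacobi equations and large deviations}. arXiv:2509.20747.

\bibitem[GL22]{GL23} Y.~Gao and J.-G.~Liu, \emph{Large deviation principle and thermodynamic limit of chemical master equation via nonlinear semigroup}. arXiv:2205.09313.

\bibitem[GS24]{GS24} Y.~Gao and A.~Stephan, \emph{Fast-slow chemical reactions: convergence of Hamilton--Jacobi equation and variational representation}. arXiv:2412.14411.

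\bibitem[Ho52]{Ho52} A.~J.~Hoffman, \emph{On approximate solutions of systems of linear inequalities}, J. Res. Nat. Bur. Standards 49 (1952).

\bibitem[Ki61]{Ki61} J.~F.~C.~Kingman, \emph{A convexity property of positive matrices}, Quart. J. Math. 12 (1961).

\bibitem[KM69]{KM69} R.~M.~Karp and R.~E.~Miller, \emph{Parallel program schemata}, J. Comput. System Sci. 3 (1969).

\bibitem[KM20]{KM20} R.~C.~Kraaij and L.~Mah\'e, \emph{Well-posedness of Hamilton--Jacobi equations in population dynamics and applications to large deviations}, Stochastic Process. Appl. 130 (2020). arXiv:1803.04525.

\bibitem[Kr21]{Kr21} R.~C.~Kraaij, \emph{Flux large deviations of weakly interacting jump processes via well-posedness of an associated Hamilton--Jacobi equation}, Bernoulli 27 (2021). arXiv:1711.00274.

\bibitem[KS21]{KS21} R.~C.~Kraaij and M.~C.~Schlottke, \emph{Comparison principle for Hamilton--Jacobi--Bellman equations via a bootstrapping procedure}, NoDEA Nonlinear Differential Equations Appl. 28 (2021).

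\bibitem[PR19]{PR19} R.~I.~A.~Patterson and D.~R.~M.~Renger, \emph{Large deviations of jump process fluxes}, Math. Phys. Anal. Geom. 22 (2019).

\bibitem[PS17]{PS17} E.~Pardoux and B.~Samegni-Kepgnou, \emph{Large deviation principle for epidemic models}, J. Appl. Probab. 54 (2017).

\bibitem[So86]{So86} H.~M.~Soner, \emph{Optimal control with state-space constraint I}, SIAM J. Control Optim. 24 (1986).

\bibitem[SW95]{SW95} A.~Shwartz and A.~Weiss, \emph{Large Deviations for Performance Analysis}, Chapman \& Hall, 1995.

\bibitem[SW05]{SW05} A.~Shwartz and A.~Weiss, \emph{Large deviations with diminishing rates}, Math. Oper. Res. 30 (2005).

\end{thebibliography}

\end{document}
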